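# The exact cost of reconstructing an antistochastic string

Claude

*Autonomous unpublished manuscript*

## Abstract

Milovanov proved that an $\varepsilon$-antistochastic string $x$ of length $n$ and complexity $k$ can be reconstructed from any set $A\ni x$ of size $2^{n-k}$ with $2\varepsilon+O(\log C(A)+\log n)$ bits of advice. We determine the true cost. If $|A|=2^{n-k+t}$, then
$$C(x\mid A)\le \varepsilon+\max\{t,\log C(A)\}+O(\log n).$$
Combined with the trivial bounds $k$ and $\log|A|$, this is optimal for all values of the parameters. In particular, the penalties for the size and the complexity of $A$ do not add, and the term $\log C(A)$ cannot be removed. We extend the result to strings of arbitrary profile.

We also find the optimum to within an additive constant. For sets of size $2^{n-k}$ and complexity at most $k+L$, the best strings of complexity $k$ need $\min\{k,n-k,\log L-\log\log L\}\pm O(1)$ bits of advice, where complexities are conditional on $n,k$.

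## 1. Introduction

Throughout, $n\ge2$, $X=\{0,1\}^n$, and logarithms are binary. We write $C$ for plain and $K$ for prefix Kolmogorov complexity, and read $\log C(A)$ as $0$ if $C(A)=0$. Constants in $O(\cdot)$ depend only on the universal machines unless stated otherwise. We use Kraft's inequality, the coding theorem and symmetry of information [9].

A *model* of $x$ is a finite set of strings containing $x$. The *profile* of $x$ is the function
$$g_x(l)=\min\{C(B): x\in B,\ |B|\le 2^l\},\qquad l=0,1,2,\dots$$
Following [1], a string $x\in X$ of complexity $k$ is *$\varepsilon$-antistochastic* if
$$g_x(l)>\min\{k,n-l\}-\varepsilon\quad\text{for all }l.$$
For every $k\le n$ there are $O(\log n)$-antistochastic strings of complexity $k+O(\log n)$ [1, 2].

### 1.1 Previous results

The main theorem of Milovanov [1] states that if $x$ is $\varepsilon$-antistochastic, $x\in A$ and $|A|\le2^{n-k}$, then
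$$C(x\mid A)\le 2\varepsilon+O(\log C(A)+\log n).\tag{1}$$
Its consequence for erasures is discussed in the survey [6], and Bédard [7] explains the phenomenon in terms of running times.

The best bound I know of follows from a theorem of Vereshchagin and Vitányi [3, Theorem 2]; see also [2, 5]. For every model $A\subseteq X$ of $x$, they find a model $B$ with $\lceil\log|B|\rceil=\lceil\log|A|\rceil$ and
$$C(B)\le C(A)-C(A\mid x)+O(\log C(A)+\log n).$$
Symmetry of information, whose error has the same order, then gives for $|A|\le2^l$
$$C(x\mid A)\le k-g_x(l)+O(\log C(A)+\log n).\tag{2}$$
For $\varepsilon$-antistochastic $x$ and $l=n-k+t$ with $t\ge0$, this reads
$$C(x\mid A)\le \varepsilon+t+O(\log C(A)+\log n).\tag{3}$$
So replacing $2\varepsilon$ by $\varepsilon$ in (1) is not new.

These bounds leave open the role of $C(A)$. The term $\log C(A)$ is not a lower-order term. For almost all $2^l$-element subsets of $X$ with $l<n$ it equals $l\pm O(\log n)$, and then (1)–(3) say nothing.

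### 1.2 New results

Put $\kappa(A)=C(K(A)\mid A)$. Writing $K(A)$ in binary shows that $\kappa(A)\le\log C(A)+O(1)$. Often $\kappa(A)$ is much smaller (see Corollary 7).

**Theorem 1 (reconstruction).** *Let $x\in X$ be $\varepsilon$-antistochastic of complexity $k$. Let $A$ be any model of $x$, and put $t=\log|A|-(n-k)$. Then*
$$C(x\mid A)\le\varepsilon+t+O(\log n)\qquad\text{or}\qquad C(x\mid A,K(A))\le\varepsilon+O(\log n).$$
*Consequently,*
$$C(x\mid A)\le\varepsilon+\max\{t,\kappa(A)\}+O(\log n)\le\varepsilon+\max\{t,\log C(A)\}+O(\log n).$$

Thus the complexity of $A$ costs nothing until it exceeds $2^t$. For example, take $k=n/2$, $\varepsilon=O(\log n)$, $|A|=2^{3n/4}$ and $C(A)\approx2^{n/4}$. Even with coefficient 1 in front of $\log C(A)$, inequality (3) gives only the trivial bound $n/2$. Theorem 1 gives $n/4+O(\log n)$.

To state optimality, call the set of all strings in $X$ with a given prefix of length $n-s$ an *$s$-cell*. Fix a constant $c_0$ such that every union of at most $2^d$ $s$-cells has complexity at most $c_0n2^d$. For integers $0\le d\le l\le n$, define the worst-case advice
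$$R_x(l,d)=\max\{C(x\mid A):\ x\in A,\ |A|\le2^l,\ C(A)\le c_0n2^d\}.$$
Put $t=l-(n-k)$. Theorem 1 and the trivial bounds show that every $\varepsilon$-antistochastic $x$ of complexity $k$ satisfies
$$R_x(l,d)\le\min\{k,\ l,\ \varepsilon+\max\{t,d\}\}+O(\log n).\tag{4}$$

**Theorem 2 (optimality).** *Let $0\le d\le l\le n$, $0\le k\le n$ and $t=l-(n-k)$.*

*(a) Every $x\in X$ of complexity $k$ has $R_x(l,d)\ge\min\{k,\max\{t,d\}\}-O(\log n)$.*

*(b) For every integer $0\le\varepsilon\le n$ there is an $(\varepsilon+O(\log n))$-antistochastic $x\in X$ of complexity $k+O(\log n)$ with*
$$R_x(l,d)\ge\min\{k,\ l,\ \varepsilon+\max\{t,d\}\}-O(\log n).$$

By (a), inequality (4) is an equality for every $O(\log n)$-antistochastic string. Taking $d=l=n-k$ shows that every string of complexity $k$ has a model of size at most $2^{n-k}$ with $C(x\mid A)\ge\min\{k,n-k\}-O(\log n)$. So the dependence on $A$ in (1) cannot be dropped.

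When $C(A)\le\mathrm{poly}(n)$, Theorem 1 agrees with (3), and the $O(\log n)$ term hides the real cost. The next theorem removes this term. Let $\mathcal S$ be the family of all $2^{n-k}$-element subsets of $X$, and put
$$\rho_x(L)=\max\{C(x\mid A):\ x\in A\in\mathcal S,\ C(A\mid n,k)\le k+L\},$$
$$F(L)=\min\{k,\ n-k,\ \log L-\log\log L\}.$$

**Theorem 3 (constant precision).** *There is a constant $L_0\ge4$ such that the following holds for all $2\le k\le n$.*

*(a) There is an $O(\log n)$-antistochastic $x\in X$ with $k-2\le C(x\mid n,k)\le k+O(1)$ such that $\rho_x(L)\le F(L)+O(1)$ for all $L\ge L_0$ simultaneously.*

*(b) Every $x\in X$ with $C(x\mid n,k)\ge k-2$ has $\rho_x(L)\ge F(L)-O(1)$ for all $L\ge L_0$.*

Theorem 1 comes from a statement about all strings.

**Theorem 4.** *For every $x\in X$ and every model $A$ of $x$, there is a model $B\subseteq X$ of $x$ such that*
$$C(B\mid x)=O(\log n),\qquad C(B\mid A,K(A))=O(\log n),$$
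$$C(B)+\log|B|-C(x)\le\log|A|-C(x\mid A)+O(\log n).\tag{5}$$

The left side of (5) is the optimality deficiency of $B$. The main term on the right is the randomness deficiency of $x$ in $A$. The connection between these two deficiencies was discovered in [2]. What is new here is an error term that does not depend on $A$, although the deficiency is conditioned on $A$ alone.

Theorem 4 also determines the worst case for other profiles. Call $g:\{0,\dots,n\}\to\mathbb N$ *admissible* if $g(n)=0$ and $g(i-1)-g(i)\in\{0,1\}$ for $1\le i\le n$. Every profile is within $O(\log n)$ of an admissible function [2, 3].

**Theorem 5 (all profiles).** *Let $0\le d\le l\le n$.*

*(a) Every $x\in X$ of complexity $k$ satisfies*
$$R_x(l,d)\le\min\{k,\ k+d-g_x(l-d)\}+O(\log n).$$

*(b) Let $g$ be admissible and put $\Delta=C(g)+\log n$. There is $x\in X$ with $|g_x(i)-g(i)|=O(\Delta)$ for all $i\le n$, for which (a) is an equality up to $O(\Delta)$.*

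### 1.3 Sources of the methods

The idea of building a model from points that lie in many sets is from [2, 3]. Using the moment at which a description of $A$ appears is from [1, 7]. The harmonic potential in Section 2 has the form of Rosenthal's potential [11].

The lower bounds use the observation of [1, Section 3] that the strings reconstructible from a given finite family of sets can be enumerated. They are related to Gács's theorem that the complexity of complexity can be large [10]. Section 5 uses the method of pessimistic estimators [12].

## 2. Proof of Theorem 4

We first recall the standard models of [2, 4].

**Lemma 6.** *Suppose an algorithm of complexity $O(\log n)$ lists distinct strings $w_1,w_2,\ldots\in X$. Suppose it lists at least $N$ strings, and $x$ is among the first $N$. Then $x$ has a model $B\subseteq X$ with*
$$C(B\mid x)=O(\log n),\qquad C(B\mid N)=O(\log n),\qquad C(B)+\log|B|\le\log N+O(\log n).$$

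*Proof.* Write $N$ as a sum of distinct powers of two in decreasing order. Cut $w_1,\dots,w_N$ into consecutive blocks of these sizes. Let $B$ be the block containing $x$, and let $2^s$ be its size. Then
$$B=\{w_i:(q-1)2^s<i\le q2^s\},\qquad q=\lfloor N/2^s\rfloor.$$
So $B$ is determined by the algorithm, $s$ and $q$, and $\log q+s\le\log N$. Given the algorithm and $s$, we can compute $q$ from either $N$ or $x$. ∎

Now fix $x$ and $A$, and let $k=C(x)$.

**Step 1: a clock.** Regard the outputs of the universal prefix machine as finite sets, and write $A_p$ for the output of a halting program $p$. Given $n$ and $k$, run a process that lists the following, one item at a time and without repetitions:

- all halting programs $p$;
- all strings $y_1,y_2,\ldots\in X$ of plain complexity at most $k$.

There are fewer than $2^{k+1}$ strings $y_i$. Let $p^*$ be the first listed program of length $K(A)$ with output $A$. Let $N_0$ be the number of strings $y_i$ listed before $p^*$. Then $N_0$ is computable from $A,K(A),n,k$.

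Let $x=y_j$. If $j\le N_0$, Lemma 6 with $N=N_0$ gives a model $B$ that satisfies both conditional bounds and has $C(B)+\log|B|\le k+O(\log n)$. This implies (5), since $C(x\mid A)\le\log|A|+O(1)$.

So assume $j>N_0$, and put
$$b=\lfloor\log(j-N_0)\rfloor\le k,\qquad Z=2^{k+1-b},\qquad z^*=\lfloor N_0/2^b\rfloor+1.$$
Then
$$(z^*-1)2^b\le N_0<z^*2^b\le j<(z^*+2)2^b.\tag{6}$$

**Step 2: placing tokens.** Let $m\in\{0,\dots,n\}$ be a parameter, to be chosen in Step 6. The following algorithm depends only on $(n,k,b,m)$.

Round $z\ge1$ is performed if and when $y_{z2^b}$ is listed. So there are fewer than $Z$ rounds. Let $\Pi_z$ be the finite set of programs listed after $y_{(z-1)2^b}$ (from the start if $z=1$) and before $y_{z2^b}$. The sets $\Pi_z$ are disjoint. By (6), round $z^*$ is performed and $p^*\in\Pi_{z^*}$.

The algorithm places tokens on points of $X$ and never removes them. A point is *full* when it carries $Z$ tokens, counting all rounds. Let $f_z(S)$ be the number of tokens placed so far on elements of $S$ during round $z$. The rule for round $z$ is as follows.

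> While some non-full $y\in X$ satisfies
> $$\sum_{p\in\Pi_z:\ y\in A_p}\frac{2^{-|p|}}{1+f_z(A_p)}>\frac{2^{-m}}{Z},\tag{7}$$
> place a token on the first such $y$.

No point receives more than $Z$ tokens in total, so every round terminates.

**Step 3: few points become full.** Let $H(r)=1+\frac12+\dots+\frac1r$, with $H(0)=0$. Consider
$$\Phi=\sum_z\sum_{p\in\Pi_z}2^{-|p|}H(f_z(A_p)).$$
Placing a token increases $\Phi$ by exactly the left side of (7). By Kraft's inequality, we always have $\Phi\le H(2^nZ)\le n+k+2$. Hence at most $(n+k+2)2^mZ$ tokens are placed, and
$$\text{at most }(n+k+2)2^m\text{ points ever become full.}\tag{8}$$

**Step 4: few relevant points of $A$ are not full.** From now on, $f_z$ denotes its value at the end of round $z$, and sums over $z$ range over the performed rounds. Define
$$Y_z=\{y_i:\ z2^b\le i<(z+2)2^b,\ \ y_i\text{ is not full at the end of round }z\}.$$
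These sets are uniformly enumerable given $(n,k,b,m)$, and $|Y_z|\le2^{b+1}$. For a finite set $S$, put
$$\nu(S)=2^{m-b-1}\sum_z\ \sum_{p\in\Pi_z:\ A_p=S}2^{-|p|}\,\frac{|S\cap Y_z|}{1+f_z(S)}.$$
At the end of round $z$, inequality (7) fails for every $y\in Y_z$. Therefore
$$\sum_S\nu(S)=2^{m-b-1}\sum_z\sum_{y\in Y_z}\ \sum_{p\in\Pi_z:\ y\in A_p}\frac{2^{-|p|}}{1+f_z(A_p)}\le2^{m-b-1}\cdot Z\cdot2^{b+1}\cdot\frac{2^{-m}}Z=1.$$

The function $\nu$ is lower semicomputable uniformly in $(n,k,b,m)$. Indeed, once round $z$ has ended its denominators are known, and its numerators can only grow. Since $K(n,k,b,m)=O(\log n)$, the coding theorem gives an absolute integer constant $c$ with $\nu(S)\le n^c2^{-K(S)}$ for all $S$.

Apply this to $S=A$ and keep only the term of $p^*$, whose length is $K(A)$. We obtain
$$|A\cap Y_{z^*}|\le n^c2^{b+1-m}\bigl(1+f_{z^*}(A)\bigr).\tag{9}$$

**Step 5: decoding without knowing $z^*$.** Given $A$ and $(n,k,b,m)$, simulate the algorithm. For every performed round $z$, in parallel, enumerate $A\cap Y_z$ and output its first
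$$\bigl\lfloor n^c2^{b+1-m}(1+f_z(A))\bigr\rfloor$$
elements, or all of them if there are fewer. By (9), every element of $A\cap Y_{z^*}$ is output.

Each point carries at most $Z$ tokens, so $\sum_zf_z(A)\le Z|A|$. The total number of outputs is therefore at most
$$n^c2^{b+1-m}(Z+Z|A|)\le n^c2^{k+3-m}|A|.$$

Suppose $x$ is not full at the end of round $z^*$. Then $x\in A\cap Y_{z^*}$ by (6). Describing $x$ by its position among the outputs gives
$$C(x\mid A)\le k-m+\log|A|+c'\log n,\tag{10}$$
where $c'$ is an absolute constant. In particular, $c'$ does not depend on $m$.

**Step 6: the choice of $m$.** Let $m$ be the least integer greater than
$$k+\log|A|-C(x\mid A)+c'\log n.$$
Taking $c'$ large enough ensures that $m\ge0$. If $m>n$, then $B=X$ satisfies the theorem.

Otherwise (10) is false for this $m$, so $x$ is full at the end of round $z^*$. List the points in the order in which they become full, and let $N$ be the number of full points at the end of round $z^*$. The number $N$ is computable from $N_0$ and $(n,k,b,m)$, so $C(N\mid A,K(A))=O(\log n)$.

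Lemma 6 and (8) now give a model $B$ that satisfies both conditional bounds and has $C(B)+\log|B|\le m+O(\log n)$. By the choice of $m$, this is (5). ∎

## 3. The upper bounds

Let $k=C(x)$, and let $B$ be the model given by Theorem 4. Since $C(B\mid x)=O(\log n)$, we have $C(x,B)=k+O(\log n)$. Symmetry of information gives $C(x\mid B)=k-C(B)+O(\log n)$. Hence
$$C(x\mid A,K(A))\le k-C(B)+O(\log n).\tag{11}$$
We also have
$$C(x\mid A)\le C(x\mid A,K(A))+\kappa(A)+O(\log n).\tag{12}$$
To see this, concatenate the two programs and specify the length of the first, which is at most $n+O(1)$.

**Proof of Theorem 1.** By antistochasticity, either $C(B)+\lceil\log|B|\rceil>n-\varepsilon$ or $C(B)>k-\varepsilon$. In the first case, (5) gives
$$C(x\mid A)\le\log|A|+k-n+\varepsilon+O(\log n)=\varepsilon+t+O(\log n).$$
In the second case, (11) gives $C(x\mid A,K(A))\le\varepsilon+O(\log n)$. The last assertion of the theorem follows from (12). ∎

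**Proof of Theorem 5(a).** Let $x\in A$, $|A|\le2^l$ and $C(A)\le c_0n2^d$. Then $\kappa(A)\le d+O(\log n)$. The bound $C(x\mid A)\le k+O(1)$ is trivial.

If $|B|\le2^{l-d}$, then $C(B)\ge g_x(l-d)$. So (11) and (12) give
$$C(x\mid A)\le k+d-g_x(l-d)+O(\log n).$$

Otherwise, cut $B$ into consecutive pieces of size $2^{l-d}$, the last possibly smaller. Using the piece that contains $x$, and then (5), we get
$$g_x(l-d)\le C(B)+\log|B|-(l-d)+O(\log n)\le k+d-C(x\mid A)+O(\log n).$$
This is the same inequality. ∎

Having $\kappa(A)$ in place of $\log C(A)$ removes the complexity penalty for the output of a computable random channel, however complex that output is.

**Corollary 7.** *For each $y\in X$, let $W_y$ be a rational, finitely supported probability distribution on the models of $y$. Suppose a fixed algorithm computes the table $(W_y)_{y\in X}$ from $n$. Let $x$ be $\varepsilon$-antistochastic of complexity $k$. Then with probability at least $1-2^{-n}$ over $A\sim W_x$,*
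$$C(x\mid A)\le\varepsilon+\max\{0,\log|A|-(n-k)\}+O(\log n),$$
*where the constant may depend on the algorithm.*

*Proof.* Let $P=2^{-n}\sum_yW_y$. On the support of $P$ we have $K(A)\le-\log P(A)+O(\log n)$. The sets with $K(A)<-\log P(A)-2n$ have total $P$-measure at most $2^{-2n}$, by Kraft's inequality. Their $W_x$-measure is therefore at most $2^{-n}$.

For every other $A$ in the support, $K(A)$ is within $O(n)$ of $\lceil-\log P(A)\rceil$, which is computable from $A$ and $n$. Thus $\kappa(A)=O(\log n)$, and Theorem 1 applies. ∎

## 4. The lower bounds

The first lemma shows that a cell can be hidden among $2^d$ cells.

**Lemma 8.** *Let $s,d\ge0$ with $s+d\le n$, and let $Q$ be the $s$-cell containing $x\in X$. There is a union $A\ni x$ of at most $2^d$ $s$-cells with*
$$C(x\mid A)\ge\min\{C(x),\ C(x\mid Q)+d\}-O(\log n).$$

*Proof.* Let $\mathcal F$ be the family of all unions of at most $2^d$ $s$-cells. Put
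$$e=1+\max\{C(x\mid A):x\in A\in\mathcal F\}\le n+O(1),$$
$$E=\{y\in X:\ C(y\mid A)<e\text{ for all }A\in\mathcal F\text{ containing }y\}.$$
Then $x\in E$. Since $\mathcal F$ is an explicit finite family, $E$ is enumerable given $n,s,d,e$. Counting programs gives $|E\cap A|<2^e$ for every $A\in\mathcal F$.

Call a cell *rich* if it contains at least $2^{e-d}$ elements of $E$. There are fewer than $2^d$ rich cells, since a union of $2^d$ of them would violate the last inequality. So the union of all rich cells belongs to $\mathcal F$ and contains fewer than $2^e$ elements of $E$. These elements can be enumerated, because richness is an enumerable property.

If $Q$ is rich, it follows that $C(x)\le e+O(\log n)$. If $Q$ is not rich, enumerating $E\cap Q$ gives $C(x\mid Q)\le e-d+O(\log n)$. In either case, a set attaining the maximum in the definition of $e$ is as required. ∎

**Proof of Theorem 2(a).** Lemma 8 with $s=0$ gives $R_x(l,d)\ge\min\{k,d\}-O(\log n)$.

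The $l$-cell $Q$ containing $x$ has $C(Q)\le n-l+O(\log n)$. Hence
$$R_x(l,d)\ge C(x\mid Q)\ge k-(n-l)-O(\log n)=t-O(\log n).$$
The two bounds together prove the claim. ∎

Next we need a string with a prescribed profile for which a given cell size provides an optimal model. We adapt the construction of [2]. A version for all cell sizes at once is known with the weaker precision $C(g)+O(\sqrt{n\log n})$ [3, 8].

**Lemma 9.** *Let $g$ be admissible, $0\le s\le n$, and $\Delta=C(g)+\log n$. There is $x\in X$ with $|g_x(i)-g(i)|=O(\Delta)$ for all $i\le n$, whose $s$-cell $Q$ satisfies $C(Q)\le g(s)+O(\Delta)$.*

*Proof.* Note that $g(i)$ is non-increasing, while $i+g(i)$ is non-decreasing and at most $n$. Put $h=\lceil2\log(n+1)\rceil$.

For $0\le i\le n$, call a set $S$ *$i$-bad* if $|S|\le2^i$ and $C(S)<g(i)-h$. There are fewer than $2^{g(i)-h}$ such sets. Their union $V_i$ therefore satisfies
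$$|V_i|<2^{i+g(i)-h}\le2^{n-h}.$$

Say that level $i$ *destroys* an $s$-cell if at least $2^s/(n+1)$ points of the cell lie in $V_i$. Say that level $i$ *kills* a point if the point lies in $V_i$ or in a cell destroyed by level $i$. The cells destroyed by level $i$ have total size at most $(n+1)|V_i|$. So level $i$ kills at most $(n+2)|V_i|$ points.

All destroyed cells together have size less than $(n+1)^22^{n-h}\le2^n$, so some cell is not destroyed. Every such cell has fewer than $2^s$ points in $\bigcup_iV_i$, and hence contains a point that is not killed.

Let $x$ be the lexicographically first point that is not killed. Its cell $Q$ is the first cell that is not destroyed. Since $x\notin V_i$, we have $g_x(i)\ge g(i)-h$ for all $i$.

For the upper bounds, enumerate the pairs $(i,S)$ with $S$ being $i$-bad, one at a time. Record kills and destructions as soon as they are witnessed.

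Fix $l\le n$. Maintain a *candidate* consisting of the first $2^l$ points not yet killed, or all of them if fewer remain. Replace the candidate only when all its points have been killed. The last candidate contains a point that is never killed, so by the minimality of $x$ it contains $x$.

The replaced candidates are disjoint. Each has exactly $2^l$ points, since a smaller candidate contains $x$. Each falls under one of two cases.

- A pair $(i,S)$ with $i\ge l$ appeared while the candidate was current. This accounts for at most $\sum_{i\ge l}2^{g(i)}\le(n+1)2^{g(l)}$ candidates.
- All points of the candidate were killed by levels $i<l$. This accounts for at most $2^{-l}\sum_{i<l}(n+2)2^{i+g(i)}\le n(n+2)2^{g(l)}$ candidates.

The last candidate is determined by $g,s,l$ and its ordinal number. Hence $g_x(l)\le g(l)+O(\Delta)$.

Finally, maintain in the same way the first cell not yet destroyed. Each enumerated pair causes at most one replacement, so pairs with $i\ge s$ cause at most $(n+1)2^{g(s)}$ replacements. Levels $i<s$ destroy at most
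$$2^{-s}\sum_{i<s}(n+1)|V_i|\le n(n+1)2^{g(s)}$$
cells. The last cell is $Q$, so $C(Q)\le g(s)+O(\Delta)$. ∎

**Proof of Theorem 5(b).** Apply Lemma 9 with $s=l-d$, and let $k=C(x)$. Then
$$C(x\mid Q)\ge k-C(Q)-O(\log n)\ge k-g_x(l-d)-O(\Delta).$$
Lemma 8 gives a model $A$ with $|A|\le2^l$, $C(A)\le c_0n2^d$ and
$$C(x\mid A)\ge\min\{k,\ k+d-g_x(l-d)\}-O(\Delta).$$
This matches part (a). ∎

**Proof of Theorem 2(b).** Put
$$g(i)=k-\min\{k,\ i,\ \varepsilon+\max\{0,i-n+k\}\}.$$
This function is admissible and has complexity $O(\log n)$. It satisfies $g(0)=k$ and $g(i)\ge\min\{k,n-i\}-\varepsilon$. So the string given by Theorem 5(b) has complexity $k+O(\log n)$ and is $(\varepsilon+O(\log n))$-antistochastic. It remains to note that
$$\min\{k,\ k+d-g(l-d)\}=\min\{k,\ l,\ \varepsilon+\max\{d,t\}\}.\qquad∎$$

## 5. Constant precision: proof of Theorem 3

Every $A\in\mathcal S$ determines $n$ and $k$, so a decoder that is given $A$ knows both.

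### Part (a)

A *request* is a pair $(A,r)$ such that $A\in\mathcal S$, $r\ge16$ is a power of two, and
$$C(A\mid n,k)<k+\tfrac r2\log r.$$
Given $n,k$, we enumerate the requests without repetitions. For each $r$ there are fewer than $2^kr^{r/2}$ of them.

In parallel, we choose distinct *candidates* $x_1,x_2,\ldots\in X$. The first is chosen at the start. A new one is chosen whenever the current candidate $x_i$ is found to satisfy $C(x_i\mid n,k)<k-2$. Fewer than $M=2^{k-2}$ strings satisfy this inequality, so there are at most $M$ candidates. Let $x$ be the last one. The selection rule below is computable from $n,k$, so
$$k-2\le C(x\mid n,k)\le k+O(1).$$

The *load* $\lambda(A,r)$ of a request is the number of candidates in $A$ chosen after the request appeared. We will keep $\lambda(A,r)\le r$ for all requests.

**The selection rule.** When $i$ candidates have been chosen, put
$$\Psi=\sum_{(A,r)}r^{\lambda(A,r)-r}\,\bigl(1+r2^{1-k}\bigr)^{M-i},$$
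where the sum is over the requests that have appeared so far. A new request adds at most $r^{-r}e^{r/2}$ to $\Psi$. All requests together therefore add at most
$$2^k\sum_{r\ge16}(e/r)^{r/2}\le2^k\sum_{r\ge16}2^{-r}=2^{k-15}.$$

We show by induction that every candidate can be chosen without increasing $\Psi$. If this has been done so far, then $\Psi\le2^{k-15}$.

Call a request *saturated* if its load equals $r$. Each saturated request contributes at least 1 to $\Psi$, so the sets of the saturated requests cover at most $2^{n-15}$ points. Call a point *eligible* if it lies in none of these sets and is not an earlier candidate. There are at most $2^{n-2}$ earlier candidates, so at least $2^{n-1}$ points are eligible.

A uniformly random eligible point lies in a given $A\in\mathcal S$ with probability at most $2^{1-k}$. Choosing it multiplies $r^{\lambda(A,r)}$ by at most $1+r2^{1-k}$ in expectation. The increase of $i$ by one cancels this factor. Hence some eligible point does not increase $\Psi$, and we choose the first such point. This is a finite computation with rational numbers. Since only eligible points are chosen, no load exceeds $r$.

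**Decoding.** Let $(A,r)$ be a request with $x\in A$. Then $x$ is either the candidate that was current when the request appeared, or one of the at most $r$ later candidates in $A$. Specify which by an index in $\{0,\dots,r\}$, written with exactly $\log r+1$ bits. The length of the index determines $r$. Thus
$$C(x\mid A)\le\log r+O(1).$$

If $C(A\mid n,k)\le k+L$ with $L\ge4$, take the least power of two $r\ge16$ with $\frac r2\log r>L$. Then $(A,r)$ is a request and $r=O(L/\log L)$. So
$$C(x\mid A)\le\log L-\log\log L+O(1).$$
Also $C(x\mid A)\le n-k+O(1)$ and $C(x\mid A)\le C(x\mid n,k)+O(1)\le k+O(1)$. This proves $\rho_x(L)\le F(L)+O(1)$.

**Antistochasticity.** We have $C(x)=k+O(\log n)$. It suffices to consider models $B$ of $x$ with $C(B)\le k$ and $|B|\le2^l$, where $l\le n$. Cut $B\cap X$ into consecutive pieces of size $2^{n-k}$. Take the piece containing $x$ and, if it is too small, pad it with the first strings outside it. This gives $A\in\mathcal S$ with $x\in A$ and
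$$C(A)\le C(B)+\max\{0,l-n+k\}+O(\log n)=O(n).$$
By the decoding bound, $C(x\mid A)=O(\log n)$, so $C(A)\ge k-O(\log n)$. Therefore $C(B)\ge\min\{k,n-l\}-O(\log n)$. ∎

### Part (b)

Let $c$ be a large absolute integer constant. Let $j$ be an integer with $c\le j\le\min\{n-k,k-c\}$, and put $r=2^j$.

Divide $X$ into *cells* according to the first $k+j$ bits, and into *groups* according to the first $a=\max\{0,k-2j\}$ bits. Each group consists of at least $r$ and at most $2^{3j}$ cells. Let $\mathcal F\subseteq\mathcal S$ consist of all unions of exactly $r$ cells from a single group. By specifying $j$, the group and the cells, we see that every $A\in\mathcal F$ satisfies
$$C(A\mid n,k)\le k+3jr+O(\log j)\le k+4jr.\tag{13}$$

Let $E$ be the set of all $y\in X$ such that $C(y\mid A)<j$ for every $A\in\mathcal F$ containing $y$. It is enumerable given $n,k,j$.

Any $r$ points of one group lie in a common member of $\mathcal F$, and there are fewer than $r$ programs shorter than $j$. So each group contains fewer than $r$ points of $E$. Hence $|E|<2^{a+j}$, where
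$$a+j=\max\{j,k-j\}\le k-c.$$

Describe $y\in E$ by its index in the enumeration, written with exactly $a+j$ bits, together with one bit saying whether this length is $j$ or $k-j$. Given $k$, this description also determines $j$. Hence
$$C(y\mid n,k)\le k-c+O(1)<k-2$$
when $c$ is large enough. So $x\notin E$, which means that some $A\in\mathcal F$ contains $x$ and has $C(x\mid A)\ge j$.

Choose $L_0\ge4$ so that every $(n-k)$-cell has complexity at most $k+L_0$ given $n,k$. Then $\rho_x(L)$ is a maximum over a non-empty family for every $L\ge L_0$. For such $L$, put
$$j=\min\{n-k,\ k-c,\ \lfloor\log(L/\log L)\rfloor-2\}=F(L)-O(1).$$
If $j<c$, then $F(L)=O(1)$ and the claim is trivial. Otherwise $4j2^j\le L$, so (13) and the preceding argument give $\rho_x(L)\ge j$. ∎
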